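\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\TS}{T^{\mathsf S}X}
\newcommand{\smx}{X^{\circ}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ch}{\operatorname{ch}}
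\newcommand{\id}{\operatorname{id}}

\title{Solvable group actions and an index theorem for stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a topological index theorem for compact stratified spaces of arbitrary depth, equivariantly and in families. It extends the theorem of Debord, Lescure and Nistor on isolated conical singularities. The main step is a Morita equivalence between the non-commutative tangent space and an action of a solvable Lie group on a Euclidean neighbourhood of the stratified space. This gives an explicit invertible Thom element with commutative target. The analytical index is then, in $KK$-theory, the product of this element with ordinary excision and Bott periodicity. A cohomological fixed point formula and a Riemann--Roch theorem for continuous maps follow.
\end{abstract}

\maketitle
\tableofcontents

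\section*{Introduction}

The index of an elliptic operator on a closed manifold $M$ is determined by the class of its symbol in $K^0(T^*M)$. Atiyah and Singer \cite{AS1} computed it by placing $M$ in a Euclidean space. A Thom isomorphism carries the symbol to a tubular neighbourhood, excision carries it to the ambient space, and Bott periodicity turns it into an integer. The same three steps work in the presence of a compact group and for families \cite{AS4}, and they lead to the cohomological index formula.

On a singular space $X$ the tangent bundle has to be replaced. For isolated conical singularities, Debord and Lescure \cite{DL1} introduced a groupoid $\TS$ whose $C^*$-algebra is $K$-dual to $C(X)$. Debord, Lescure and Nistor \cite{DLN} defined an analytical and a topological index on its $K$-theory and proved that they agree. Their topological index passes through a singular normal space and a singular Euclidean space, both with non-commutative tangent spaces, and their Thom map is obtained by inverting a deformation element. They left open the case of general stratifications and the question of an index formula.

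The duality has since been extended to all stratified pseudomanifolds \cite{DL2} and interpreted in terms of fully elliptic operators \cite{DLR}. As far as we know, embedding theorems for the Fredholm index have remained in depth one. Melrose and Rochon \cite{MR} proved one for families of fibred cusp operators. Carrillo Rouse, Lescure and Monthubert \cite{CLM} treated the $b$-calculus on a manifold with boundary, which corresponds to the conical case, and obtained a commutative normal space and a cohomological formula. The theorem of Monthubert and Nistor \cite{MN} allows corners, but concerns another index, with values in the $K$-theory of the $b$-groupoid. In higher depth there are also results of a different kind: formulas for Dirac type operators \cite{AG} and for operators with a symmetry \cite{SS}, and a reduction to Dirac operators \cite{BL}.

In this paper $X$ is a compact stratified space of any depth, fibred over a closed manifold $B$ and acted on by a compact Lie group $G$. The regular strata may have different dimensions. Our main result, Theorem \ref{main}, is the equality
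\[
   \ind_a^X=\ind_t^X\quad\text{in }KK^G\big(C^*(\TS),C(B)\big),
\]
where $\ind_t^X$ is made of the following three maps.\smallskip

\noindent$\bullet$ We construct a unitary representation $E$ of $G$, an embedding of $X$ in $B\times E$, and an open neighbourhood $\cW$ of $X$ which is equivariantly homotopy equivalent to $X$. The groupoid $\TS$ is Morita equivalent to an action of a simply connected solvable Lie group on $\cW$. This yields a \emph{Thom element} in $KK^G(C^*(\TS),C_0(\cW))$, which is invertible and is given by an explicit cycle.

\noindent$\bullet$ The second map is extension by zero, $C_0(\cW)\to C_0(B\times E)$.

\noindent$\bullet$ The third is the usual Bott periodicity for $E$.\smallskip

\noindent In particular, when $G$ and $B$ are trivial, the index of a symbol class $\alpha$ is $\int_{\cW}\ch(\Th\alpha)$. An abstract isomorphism between $K_0(C^*(\TS))$ and $K^0(\cW)$ could be extracted in that case from \cite{DL2} and Alexander duality, but it would be defined through the analytical index. Our Thom element is written down without it.

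The method descends from Connes' proof of the index theorem \cite[II.5]{Co}, adapted to boundaries in \cite{CM,CLM}. There an embedding $f:M\to\RR^N$ gives a homomorphism $(x,y,t)\mapsto(f(y)-f(x))/t$ from the tangent groupoid to $\RR^N$, and so a free and proper action. In a singular tangent groupoid the scale $t$ is replaced by functions $\lambda(x,t)$ of the point. We show that no homomorphism to $\RR^N$ gives a free action, even for the groupoid of \cite{DLN} (Proposition \ref{nogo}). The remedy is to record each scale as a coordinate, and to regard $(f(x),\lambda(x,t))$ as a point of the affine group $\RR^N\rtimes\RR_+^*$. This device is familiar from hyperbolic cones in coarse geometry \cite{BS}. Our scales are products of elementary ones, as in the calculus of \cite{DLR}. Kasparov's dual Dirac element \cite{Ka} then takes the place of the Bott element.

Our tangent space is made of the same pieces as that of \cite{DL2}, but we construct its smooth structure afresh. For isolated singularities the construction includes the Lie groupoid of \cite{DLN}. In general we have not compared our atlas with that of \cite{DL2}. The two $K$-theory groups and analytical indices are canonically identified, however, so the theorem computes that index too (Remark \ref{compare}).

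Section \ref{s1} fixes our conventions on stratified spaces, and Section \ref{s2} deals with affine groups. The tangent groupoid and its Morita equivalence are constructed in Section \ref{s3}. Sections \ref{s4} and \ref{s5} define the analytical index and the Thom map. The index theorem and its consequences are in Section \ref{s6}.

\section{Stratified spaces and their tubes}\label{s1}

\subsection{Control data}
Throughout, $G$ is a compact Lie group and $B$ is a closed $G$-manifold.

\begin{definition}
A \emph{stratified $G$-space over $B$} is a compact metrizable $G$-space $X$ with a continuous equivariant surjection $\varpi:X\to B$ and a finite partition into invariant locally closed smooth $G$-manifolds, the \emph{strata}. The closure of a stratum is a union of strata, and we write $r\le s$ if $r\subset\bar s$. Each stratum has invariant control data $(\cN_s,\pi_s,\rho_s)$ with the following properties.
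\begin{enumerate}
\item[(C1)] $\cN_s$ is an open neighbourhood of $s$, $\pi_s:\cN_s\to s$ is an equivariant retraction, $\rho_s:\cN_s\to[0,\infty[$ has zero set $s$, and $(\pi_s,\rho_s)$ is continuous and proper. The set $\cN_r$ meets $s$ only if $r\le s$, and meets $\cN_s$ only if $r$ and $s$ are comparable.
\item[(C2)] If $r<s$, then $(\pi_r,\rho_r):\cN_r\cap s\to r\times\,]0,\infty[$ is a smooth surjective submersion. Moreover $\cN_r\cap\cN_s=\pi_s^{-1}(\cN_r\cap s)$, and $(\pi_r,\rho_r)\circ\pi_s=(\pi_r,\rho_r)$ on this set.
\item[(C3)] $\varpi$ is a smooth submersion on each stratum, and $\varpi\circ\pi_s=\varpi$.
\item[(C4)] There is a continuous equivariant map $[0,1]\times\cN_s\to\cN_s$, written $(u,x)\mapsto u\cdot x$, with $1\cdot x=x$, $\pi_s(u\cdot x)=\pi_s(x)$ and $\rho_s(u\cdot x)=u\rho_s(x)$. Each stratum embeds equivariantly in a finite-dimensional representation.
\end{enumerate}
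\end{definition}

Every compact Thom--Mather stratified space has such data. They come from the collars of its resolution by a manifold with fibred corners; see \cite{Ve,ALMP} and \cite[\S1]{DLR}. Compatibility of the collars with $G$ and $\varpi$ is part of what we mean by an action and by a family. The strata are then interiors of compact $G$-manifolds with corners, so the embeddings in (C4) exist by the Mostow--Palais theorem.

The union $\smx$ of the maximal strata is an open dense manifold. We write $A^\circ=A\cap\smx$ for $A\subset X$, and $T_vs$ for the tangent bundle along the fibres of $\varpi|_s$.

\subsection{Tubes}
Put $\rho_s=+\infty$ outside $\cN_s$. Number the strata $s_1,\dots,s_m$ so that $s_l<s_k$ implies $l<k$, and use $k$ as a subscript in place of $s_k$. By (C1) and (C2),
\begin{equation}\label{factor}
  \text{on $\cN_k$, the maps $\rho_l$ and $\pi_l$ with $l<k$ factor through $\pi_k$.}
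\end{equation}
As in \cite{DL2}, set
\[
  O_k=\{\rho_k<1\},\qquad F_k=O_k\setminus(O_1\cup\dots\cup O_{k-1}).
\]
The $F_k$ partition $X$. Each $F_k$ is a union of fibres of $\pi_k|_{O_k}$, and $\pi_k:O_k^\circ\to s_k$ is a surjective submersion.

\begin{lemma}\label{collapse}
\begin{enumerate}[\rm(i)]
\item $\rho_s:X\to[0,\infty]$ is continuous outside $\bar s\setminus s$.
\item There is a map $q:X\to X$, equivariantly homotopic to the identity over $B$, which is constant on the fibres of $\pi_s|_{O_s}$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_n\to x$ with $\rho_s(x_n)$ bounded. We must show that $x\in\cN_s$ or $x\in\bar s\setminus s$. We may assume that $\pi_s(x_n)\to z\in\bar s$. If $z\in s$, properness gives $x\in\cN_s$. If $z\in r<s$, then $(\pi_r,\rho_r)(x_n)\to(z,0)$ by (C2), and properness gives $x=z$.

(ii) Take a continuous $\varphi:[0,\infty[\,\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. Let $Q_k^u(x)=(1-u+u\varphi(\rho_k(x)))\cdot x$ on $\cN_k$, and $Q^u_k(x)=x$ elsewhere. This map preserves $\cN_l$, $\pi_l$ and $\rho_l$ for $l<k$. It is therefore continuous in $(u,x)$: at points of $\bar s_k\setminus s_k$ by properness, and elsewhere by (i). Since $Q_k^1=\pi_k$ on $O_k$, we can take $q=Q_1^1\circ\dots\circ Q_m^1$.
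\end{proof}

\section{Affine groups and their actions}\label{s2}

\subsection{The dual Dirac element}
An \emph{affine group} will be a finite product
\[
  H=\prod_j\,(V_j\rtimes\RR_+^*),\qquad (v,\lambda)(v',\lambda')=(v+\lambda v',\lambda\lambda'),
\]
where the $V_j$ are orthogonal representations of $G$. It is solvable and simply connected, and $G$ acts on it by automorphisms. We denote by $V=\bigoplus V_j$ the subgroup of translations. In each factor,
\begin{equation}\label{quot}
  (v,\lambda)^{-1}(v',\lambda')=\Big(\frac{v'-v}{\lambda},\frac{\lambda'}{\lambda}\Big).
\end{equation}
We assume that the Lie algebra $\fh$ is a unitary representation of $G$. This can always be arranged by replacing $H$ with $H\times H$.

For a unitary representation $E$, the \emph{Bott element} $\beta_E\in KK^G(\CC,C_0(E))$ is defined by the endomorphisms $(1+|v|^2)^{-1/2}(v\wedge+\,v\lrcorner)$ of $\Lambda E$, for $v\in E$. It is invertible, and we also write $\beta_E$ for its exterior products with identity elements.

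The left invariant metric $\sum_j(|dv_j|^2+d\lambda_j^2)/\lambda_j^2$ makes $H$ a product of real hyperbolic spaces. Let $\exp$ be the Riemannian exponential at the unit, and put $\ell(g)=\exp^{-1}(g^{-1})$. We identify $H$ with $\fh$ through the equivariant diffeomorphism $\ell$. Define
\[
  \xi(g)=(1+|\ell(g)|^2)^{-1/2}\big(\ell(g)\wedge+\,\ell(g)\lrcorner\big)\in\operatorname{End}(\Lambda\fh).
\]
The curvature is non-positive, so $\exp^{-1}$ is $1$-Lipschitz and $|\ell(cg)-\ell(g)|\le d(1,c)$. Hence
\begin{equation}\label{slow}
  \xi(cg)-\xi(g)\to0\quad\text{as $g\to\infty$, uniformly for $c$ in compact sets.}
\end{equation}
Thus $(C_0(H,\Lambda\fh),\xi)$ defines an element $\eta\in KK^{H\rtimes G}(\CC,C_0(H))$, where $H$ acts on itself by left translations. If the action of $H$ is forgotten, $\eta$ becomes $\beta_\fh$.

In the left invariant trivialization of $TH$, the vector $\ell(g)$ is the initial velocity of the geodesic from $g$ to $1$. So $\eta$ is the dual Dirac element of the non-positively curved manifold $(H\rtimes G)/G$, with the Clifford algebra of $\fh$ removed by means of the spinor module $\Lambda\fh$. Kasparov \cite[\S5]{Ka} proved that the dual Dirac element of an amenable almost connected group is inverse to its Dirac element. Therefore \emph{$\eta$ is invertible}.

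\subsection{Pull back groupoids}
Let $Z$ be a $G$-manifold with a compatible right action of $H$. Let $\phi:P\to Z$ be a smooth equivariant map such that
\[
  \Phi:P\times H\to Z,\qquad\Phi(x,g)=\phi(x)g,
\]
is a surjective submersion. Boundaries will occur only through a parameter $t\in[0,1]$, which is a submersion on every manifold and is preserved by every map. The pull back
\[
  \cG_\phi=\{(x,y,c)\in P\times P\times H:\ \phi(x)c=\phi(y)\}
\]
is a Lie groupoid, Morita equivalent to $Z\rtimes H$ \cite{MRW}. In particular it is amenable and its $C^*$-algebra is nuclear.

The groupoid $\cG_\phi$ acts freely on $P\times H$ by $(x,y,c)(y,g)=(x,cg)$, and the orbits are the fibres of $\Phi$. So $C^*(\cG_\phi)$ acts by convolution on the Hilbert $C_0(Z)$-module $L^2(\Phi)$ of half-densities along these fibres. Let $\xi$ act on $L^2(\Phi)\otimes\Lambda\fh$ as multiplication by the function $(x,g)\mapsto\xi(g)$.

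\begin{proposition}\label{thom}
The pair $(L^2(\Phi)\otimes\Lambda\fh,\xi)$ is a Kasparov cycle, and its class $\Th_\phi\in KK^G(C^*(\cG_\phi),C_0(Z))$ is invertible.
\end{proposition}

\begin{proof}
Let $f\in C_c(\cG_\phi)$. The kernels of $f(1-\xi^2)$ and $[\xi,f]$ have the form $f(x,y,c)\psi(c,g)$. By \eqref{slow}, $\psi\to0$ as $g\to\infty$, uniformly on the support of $f$. Cutting off in $g$ therefore approximates these operators in norm by operators with compactly supported kernels. So they are compact, and we have a cycle.

We use the partial descent $KK^{H\rtimes G}(A,A')\to KK^G(A\rtimes H,A'\rtimes H)$, which respects Kasparov products \cite{CE}. When $\phi=\id_Z$, our cycle is the descent of $1_{C_0(Z)}\otimes\eta$, followed by the Morita equivalence between $C_0(Z\times H)\rtimes H$ and $C_0(Z)$. It is thus invertible.

In general, consider $\phi'=\phi\sqcup\id:P\sqcup Z\to Z$. The algebras $C^*(\cG_\phi)$ and $C^*(\cG_{\id})$ are invariant full corners of $C^*(\cG_{\phi'})$, so their inclusions are $KK^G$-equivalences. The class $\Th_{\phi'}$ restricts on them to $\Th_\phi$ and $\Th_{\id}$. Hence $\Th_\phi$ is invertible as well.
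\end{proof}

\section{A non-commutative tangent space for stratified spaces}\label{s3}

\subsection{Admissible maps}
Let $H$ be an affine group, and let $a:X\times\,]0,1]\to H$ be a continuous equivariant map, smooth on each stratum. Put $c_t(x,y)=a(x,t)^{-1}a(y,t)$. When $Y$ is a stratum or $\smx$, let
\[
  \Gamma_Y=\{(x,y,c_t(x,y),t):\ (x,y)\in Y\times_BY,\ 0<t\le1\},
\]
and let $\overline\Gamma_Y$ be its closure in $(Y\times_BY)\times H\times[0,1]$.

\begin{definition}
The map $a$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] For each $s$, the map $b_s(x,t)=c_t(\pi_sx,x)$ extends to a continuous map $O_s\times[0,1]\to H$, smooth on each stratum. We write $b_s(x)=b_s(x,0)$.
\item[(A2)] If $(x_n,y_n,t_n)\to(x,y,0)$ and $c_{t_n}(x_n,y_n)$ converges, then $x$ and $y$ lie in the same $F_s$, and $\pi_sx=\pi_sy$.
\item[(A3)] For $z\in s\cap F_s$, the set $A_z=\{g:(z,z,g,0)\in\overline\Gamma_s\}$ is a linear subspace of $V$. Near the points $(z,z,g,0)$, the set $\overline\Gamma_s$ is a submanifold on which $(x,y,c,t)\mapsto(x,t)$ is a submersion.
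\end{enumerate}
\end{definition}

\begin{theorem}\label{exist}
Every stratified $G$-space over $B$ has an admissible map.
\end{theorem}

\begin{proof}
\emph{Construction.} Choose smooth functions $\tau,\sigma,\chi,\theta:[0,\infty]\to[0,1]$ with
\begin{gather*}
  \tau^{-1}(0)=[1,\infty],\qquad \sigma^{-1}(0)=[0,2],\quad\sigma=1\text{ on }[3,\infty],\\
  \chi=1\text{ on }[0,3],\quad\chi=0\text{ on }[4,\infty],\qquad
  \theta^{-1}(0)=\{0\},\quad\theta=1\text{ on }[\tfrac12,\infty].
\end{gather*}
Let $\iota_k$ be an equivariant embedding of $s_k$ in the unit sphere of a representation $V_{2k-1}$, and let $V_{2k}=\RR$. Put
\begin{gather*}
  \theta_k=\prod_{l<k}\theta(\rho_l),\qquad h_k=\sum_{l<k}\theta_l\,\tau(\rho_l),\qquad\sigma_k=\theta_k\,\sigma(\rho_k),\\
  f_{2k-1}=\theta_k\,\chi(\rho_k)\,\iota_k\circ\pi_k,\qquad f_{2k}=\theta_k\,\chi(\rho_k)\,\rho_k,
\end{gather*}
where $f_{2k-1}$ and $f_{2k}$ vanish outside $\cN_k$. These functions are smooth on each stratum. They are also continuous on $X$. Indeed, if some $\rho_l$ with $l\le k$ is discontinuous at $x$, then $x\in s_i$ with $i<l$ by Lemma \ref{collapse}. In that case $\theta_k$ has the factor $\theta(\rho_i)$, which tends to $0$ at $x$, and all other factors are bounded. Now set
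\[
  \kappa_{2k-1}=t+h_k+\sigma_k,\qquad\kappa_{2k}=t+h_{k+1}+\sigma_k,\qquad
  \lambda_j=\kappa_j\kappa_{j+1}\cdots\kappa_{2m},
\]
and define
\[
  a(x,t)=\big(f_j(x),\lambda_j(x,t)\big)_{1\le j\le2m}\in H=\prod_{j=1}^{2m}(V_j\rtimes\RR_+^*).
\]
To make $\fh$ unitary we replace $H$ by $H\times H$ and $a$ by $(a,1)$. This does not affect (A1)--(A3), and we omit it from the notation.

Call $j$ \emph{active} at $x$ if $\kappa_j(x,0)=0$. Let $x\in F_k$. Then $\theta_l=1$ near $x$ for $l\le k$, and $h_k(x)=0<h_{k+1}(x)$. So the indices active at $x$ are $2k-1$ and the pairs $2l-1,2l$ with $l<k$ and $\rho_l(x)\le2$. In particular,
\begin{equation}\label{zeros}
  \text{for $x\in F_k$,}\qquad\lambda_j(x,0)=0\iff j<2k.
\end{equation}

\emph{Proof of} (A1). The set $O_k$ lies in $F_1\cup\dots\cup F_k$. So the $\lambda_j$ with $j\ge2k$ are positive on $O_k\times[0,1]$, and the corresponding components of $b_k$ extend. For $j<2k$, the functions $f_j$ and $\kappa_j$ factor through $\pi_k$ on $O_k$, by \eqref{factor} and because $\sigma_k=0$ and $\chi(\rho_k)=1$ there. The $j$-th component of $b_k$ is then $(0,\lambda_{2k}(x,t)/\lambda_{2k}(\pi_kx,t))$, which extends too.

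\emph{Proof of} (A2). By \eqref{quot}, each ratio $\lambda_j(y_n,t_n)/\lambda_j(x_n,t_n)$ has a finite positive limit. So \eqref{zeros} puts $x$ and $y$ in the same $F_k$. Also $f_{2k-1}(y_n)-f_{2k-1}(x_n)$ is $O(\lambda_{2k-1}(x_n,t_n))$, which tends to $0$. As $f_{2k-1}=\iota_k\circ\pi_k$ on $F_k$, we get $\pi_kx=\pi_ky$.

\emph{Proof of} (A3). We work on $s=s_k$ near a point $z\in s\cap F_k$, and ``active'' means active at $z$. For active indices put $p_{2l-1}=\pi_l$ and $p_{2l}=(\pi_l,\rho_l)$. Near $z$, the map $\varpi$ and the active $p_j$ are submersions, each of which factors through the next, and the last one is $p_{2k-1}=\id$.

We can therefore choose coordinates $\zeta=(\zeta^0,(\zeta^j)_{j\text{ active}})$ on $s$ as follows. The block $\zeta^0$ comes from $B$. For each active $j$, the blocks $\zeta^i$ with $i\le j$ come from a coordinate system on the target of $p_j$. For active indices we have $f_{2l-1}=\iota_l\circ\pi_l$ and $f_{2l}=\rho_l$ near $z$, and $\iota_l$ is an immersion. So we may take
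\begin{equation}\label{linear}
  \zeta^j=L_j\circ f_j\quad\text{with $L_j$ linear},\qquad\zeta^{2l}=\rho_l.
\end{equation}
For $u=(u^j)_{j\text{ active}}\in\RR^d$, where $d=\dim s-\dim B$, define $\zeta'$ by
\[
  \zeta'^{\,0}=\zeta^0,\qquad\zeta'^{\,j}=\zeta^j+\lambda_j(\zeta,t)\,u^j .
\]
Note that $\zeta'=z$ when $(\zeta,t)=(z,0)$.

We claim that $c_t(\zeta,\zeta')$ extends to a smooth map $\hat c(\zeta,u,t)$, from an open neighbourhood $\Omega$ of $\{z\}\times\RR^d\times\{0\}$ to $H$, and that $\hat c(z,\cdot,0)$ is a linear map into $V$. We use the following consequence of Taylor's formula. Suppose that a smooth function $\psi$ depends only on $\zeta^0$ and the blocks $\zeta^i$, $i\in I$, and that each $\lambda_i$, $i\in I$, is a smooth multiple of a function $\mu$. Then
\begin{equation}\label{taylor}
  \frac{\psi(\zeta')-\psi(\zeta)}{\mu(\zeta,t)}\ \text{ is smooth, and equals }\
  \sum_{i\in I}\frac{\lambda_i}{\mu}(z,0)\,\partial_i\psi(z)u^i\ \text{ at }(z,u,0).
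\end{equation}

Consider first the dilation components of $c_t(\zeta,\zeta')$. It is enough to show that each ratio $\kappa_j(\zeta',t)/\kappa_j(\zeta,t)$ is smooth and equals $1$ at $(z,u,0)$. This is clear if $j$ is not active. If $j$ is active, put $\psi=\kappa_j-t$. Near $z$ this function involves two kinds of variables.
\begin{itemize}
\item It involves the active $\rho_l$ with $2l\le j$. For these, $\kappa_j$ is a factor of $\lambda_{2l}$.
\item If $j=2l-1$ with $l<k$, it may involve $\rho_l$ through $\sigma_l$. But $\sigma_l$ vanishes near $z$ unless $\rho_l(z)=2$. In that case $\kappa_j=\kappa_{2l}$ near $z$, which is again a factor of $\lambda_{2l}$.
\end{itemize}
So \eqref{taylor} applies with $\mu=\kappa_j$. Since $\psi\ge0$ and $\psi(z)=0$, we have $d\psi(z)=0$, and the ratio equals $1$ at $(z,u,0)$.

Consider next the translation components $(f_j(\zeta')-f_j(\zeta))/\lambda_j(\zeta,t)$. For $j\ge2k$ the denominator does not vanish, so they are smooth and equal $0$ at $(z,u,0)$. For $j<2k$, let $j^+$ be the least active index with $j^+\ge j$. Then $\lambda_j$ is the product of $\lambda_{j^+}$ and a non-vanishing function, so $\lambda_i$ is a smooth multiple of $\lambda_j$ for all $i\le j^+$. Moreover $f_j$ factors through $p_{j^+}$ near $z$. This was seen above if $j=j^+$, and otherwise $j^+$ is odd and it follows from \eqref{factor}. Thus \eqref{taylor} applies with $\mu=\lambda_j$, and the claim is proved.

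By \eqref{quot} and \eqref{linear}, $u^j$ is the image under $L_j$ of the $j$-th translation component of $\hat c$. So $u=L(\hat c)$ for a smooth map $L:H\to\RR^d$. Consequently
\[
  \Theta(\zeta,u,t)=(\zeta,\zeta',\hat c(\zeta,u,t),t)
\]
is a smooth section over $\Omega$ of the map $(\zeta,\zeta',g,t)\mapsto(\zeta,L(g),t)$. Its image is therefore a closed submanifold of the open set $\Omega'$ lying over $\Omega$, and $\Omega'$ contains $\{(z,z)\}\times H\times\{0\}$. This image agrees with $\Gamma_s\cap\Omega'$ for $t>0$, so it equals $\overline\Gamma_s\cap\Omega'$. This proves (A3), with $A_z=\hat c(z,\RR^d,0)$.
\end{proof}

\begin{remark}\label{embed}
The map $(f_{2k-1})_k$ is an equivariant embedding of $X$ in a representation. Indeed, $f_{2k-1}$ vanishes on $s_l$ for $l<k$, and is a positive multiple of $\iota_k$ on $s_k$.
\end{remark}

\subsection{The tangent groupoid}
From now on we fix any admissible map $a$.

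\begin{definition}
The \emph{tangent groupoid} of $X$ is $\cG^t_X=\overline\Gamma_{\smx}$. Its restriction to $t=0$ is the \emph{tangent space} $\TS$.
\end{definition}

\begin{proposition}\label{groupoid}
With the product $(x,y,c,t)(y,y',c',t)=(x,y',cc',t)$, the set $\cG^t_X$ is a Lie groupoid over $\smx\times[0,1]$. We have
\[
  \cG^t_X=\TS\times\{0\}\ \sqcup\ (\smx\times_B\smx)\times\,]0,1],\qquad
  \TS\simeq\bigsqcup_s{}^*\pi_s^*(T_vs)|_{F_s^\circ},
\]
where ${}^*\pi_s^*$ denotes the pull back of a groupoid by $\pi_s$. More precisely, $(x,y,c)\in\TS$ if and only if, for some $s$,
\begin{equation}\label{arrows}
  x,y\in F_s^\circ,\qquad\pi_sx=\pi_sy=z,\qquad b_s(x)\,c\,b_s(y)^{-1}\in A_z .
\end{equation}
\end{proposition}

\begin{proof}
For $t>0$ the set $\cG_X^t$ is the graph of a smooth map. At a point with $t=0$, the first two conditions of \eqref{arrows} hold by (A2). By (A1), the map
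\[
  \Pi(x,y,c,t)=\big(\pi_sx,\ \pi_sy,\ b_s(x,t)\,c\,b_s(y,t)^{-1},\ t\big)
\]
is a submersion from $(O_s^\circ\times_BO_s^\circ)\times H\times[0,1]$ onto $(s\times_Bs)\times H\times[0,1]$. On its domain, $\Gamma_{\smx}=\Pi^{-1}(\Gamma_s)$. Since $\Pi$ is open, we have $\cG^t_X=\Pi^{-1}(\overline\Gamma_s)$ there. With (A3), this proves \eqref{arrows}. It also shows that $\cG^t_X$ is a submanifold on which $(x,y,c,t)\mapsto(x,t)$ is a submersion.

The set $\cG_X^t$ contains the units and is stable under inversion. Because of the submersion just found, every composable pair is a limit of composable pairs with $t>0$. So $\cG_X^t$ is stable under the product.

Finally, consider the tangent spaces to the fibres of $\overline\Gamma_s\to s\times[0,1]$ at the points $(z,z,1,t)$. They form a $G$-vector bundle over $(s\cap F_s)\times[0,1]$, equal to $T_vs$ at $t=1$ and to $A=(A_z)$ at $t=0$. Hence $A$ is a vector bundle isomorphic to $T_vs|_{s\cap F_s}$, and \eqref{arrows} gives the stated decomposition.
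\end{proof}

\begin{examples}\label{ex}
Take $G$ and $B$ trivial, and leave the doubling of $H$ understood.

(i) If $X$ is a manifold embedded by $f$, then $a=(f,t)$ is admissible. We obtain Connes' tangent groupoid together with his homomorphism to $\RR^N$.

(ii) Let $X$ have isolated conical singularities, with $s_1$ the singular set and $s_2=\smx$. Let $\tau_X=\tau\circ\rho_1$, where $\tau$ is a gluing function as in \cite{DLN}; it is decreasing on $[0,1]$. With $f_1$ and $f_3$ as in the proof of Theorem \ref{exist}, put
\[
  a=\big((f_1,t),(f_3,t+\tau_X^2)\big).
\]
Condition (A1) holds because $f_1$ is constant on each cone of $O_1$ and $\tau_X>0$ there. Condition (A2) is checked as before, and (A3) is trivial for $s_1$. For $s_2$, it follows from \eqref{taylor} in the chart
\begin{equation}\label{cchart}
  \zeta'=\zeta+(t+\tau_X^2(\zeta))\,u,
\end{equation}
since near every point either $f_1$ is constant or $\tau_X=0$. So $a$ is admissible. The Lie algebroid of $\cG^t_X$ has anchor $u\mapsto(t+\tau_X^2)u$, and this characterizes the tangent groupoid of \cite[\S3.1]{DLN}.
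\end{examples}

In the second example the affine group cannot be replaced by a vector group.

\begin{proposition}\label{nogo}
Let $X$ be as in Examples \ref{ex}(ii), with $\dim X\ge2$, and let $L=\{\rho_1=1\}$. Every continuous homomorphism $\varphi:\TS\to\RR^N$ vanishes on $TL$. In particular, it does not define a free action of $\TS$ on $\smx\times\RR^N$.
\end{proposition}

\begin{proof}
We may take $N=1$. Suppose that $\varphi(w)>1$ for some $w\in T_zL$. Choose coordinates $(y,\rho)$ with $z=(0,1)$ and $w=\partial_{y_1}$, and put $\lambda=\tau^2$. On the cone adjacent to $z$ the groupoid is a pair groupoid, so $\varphi(x,x')=f(x')-f(x)$ there, with $f$ continuous. By continuity in the chart \eqref{cchart}, there are $\delta,R>0$ such that
\[
  f(y+\lambda(\rho)w,\rho)-f(y,\rho)\ge1,\qquad|f(y,\rho+u\lambda(\rho))-f(y,\rho)|\le R
\]
whenever $|y|\le\delta$, $1-\delta\le\rho<1$ and $0\le u\le1$.

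Let $1-\delta\le\rho_0<\rho<1$ and $n=\lfloor\delta/\lambda(\rho)\rfloor$. The first inequality gives $f(n\lambda(\rho)w,\rho)-f(0,\rho)\ge n$. As $\lambda$ decreases, one passes from height $\rho_0$ to height $\rho$ in at most $1+(1-\rho_0)/\lambda(\rho)$ steps of the second kind. Hence
\[
  n\le2R\Big(1+\frac{1-\rho_0}{\lambda(\rho)}\Big)+2\sup_{|y|\le\delta}|f(y,\rho_0)|.
\]
Multiplying by $\lambda(\rho)$ and letting $\rho\to1$ gives $\delta\le2R(1-\rho_0)$. This is false for $\rho_0$ close to $1$.
\end{proof}

\subsection{The deformation to the normal space}
The groupoid $\cG^t_X$ acts on $\smx\times H\times[0,1]$ by $(x,y,c,t)(y,g,t)=(x,cg,t)$. Let $\cD$ be the orbit space, and put $\phi(x,t)=[x,1,t]\in\cD$. The group $H$ acts on $\cD$ by right translations.

\begin{proposition}\label{morita}
The space $\cD$ is a Hausdorff $G$-manifold with a submersion onto $B\times[0,1]$, and $\cD|_{t>0}\simeq B\times H\times\,]0,1]$. Moreover $\cG^t_X=\cG_\phi$, so $\cG^t_X$ is Morita equivalent to $\cD\rtimes H$.
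\end{proposition}

\begin{proof}
By construction $\cG^t_X$ is a closed submanifold of $(\smx\times_B\smx)\times H\times[0,1]$. It follows that $((x,y,c,t),g)\mapsto((x,cg,t),(y,g,t))$ is a closed embedding. So the action is free and proper, $\cD$ is a Hausdorff manifold, and the quotient map is a submersion. For $t>0$ the identification is $[x,g,t]\mapsto(\varpi(x),a(x,t)g,t)$. Finally, $\phi(x,t)c=\phi(y,t)$ says exactly that $(x,y,c,t)\in\cG^t_X$.
\end{proof}

We write $\cD_t$ and $\phi_t$ for the restrictions to a value of $t$. We call $\cV=\cD_0$ the \emph{normal space} of $X$. Thus $\TS=\cG_{\phi_0}$ is Morita equivalent to $\cV\rtimes H$.

\section{The analytical index}\label{s4}

Let $e_0$ and $e_1$ be the evaluations of $C^*(\cG^t_X)$ at $t=0$ and $t=1$. The kernel of $e_0$ is the cone $C^*(\smx\times_B\smx)\otimes C_0(]0,1])$, which is equivariantly contractible. The quotient $C^*(\TS)$ is nuclear by Proposition \ref{morita}. So $e_0$ has a completely positive contractive section, which can be averaged over $G$. Hence $[e_0]$ is invertible in $KK^G$.

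Let $\cM\in KK^G(C^*(\smx\times_B\smx),C(B))$ be the Morita equivalence given by the module $L^2(\smx/B)$. We follow the definition of \cite{Co,DLN}.

\begin{definition}
The \emph{analytical index} of $X$ is
\[
  \ind_a^X=[e_0]^{-1}\otimes[e_1]\otimes\cM\in KK^G(C^*(\TS),C(B)).
\]
\end{definition}

It induces a homomorphism $K^G_*(C^*(\TS))\to K_G^*(B)$, denoted in the same way.

\section{The normal space and the Thom map}\label{s5}

\subsection{The homotopy type of the normal space}
For $x\in X$ define
\[
  \nu(x)=\lim_{t\to0}\,(\varpi(x),a(x,t),t)\in\cV,
\]
the limit being taken in $\cD$. To see that it exists, let $x\in O_s$ and choose $y\in O_s^\circ$ with $\pi_sy=\pi_sx$. The point under the limit is $\phi(y,t)\,b_s(y,t)^{-1}b_s(x,t)$, which converges by (A1). Using local sections of $\pi_s:O_s^\circ\to s$, we see that $\nu$ is continuous and is smooth on each stratum. It is equivariant, it extends $\phi_0$, and
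\begin{equation}\label{nu}
  \nu(x)=\nu(\pi_sx)\,b_s(x)\qquad\text{for }x\in O_s .
\end{equation}
By \eqref{arrows}, the map $q$ of Lemma \ref{collapse} is constant on the orbits of $\TS$. So $p(\phi_0(x)g)=q(x)$ defines a continuous map $p:\cV\to X$, and $p\circ\nu=q$.

\begin{theorem}\label{homotopy}
The maps $\nu$ and $p$ are mutually inverse equivariant homotopy equivalences over $B$.
\end{theorem}

\begin{proof}
Let $\Phi:X\times H\to\cV$ be the map $\Phi(x,g)=\nu(x)g$. It is enough to find a continuous equivariant section $w\mapsto(x(w),g(w))$ of $\Phi$. Indeed, contracting $g(w)$ linearly in $H\simeq\fh$ then gives a homotopy from the identity of $\cV$ to $w\mapsto\nu(x(w))$. So $\nu$ has a right homotopy inverse, and we already know that $p$ is a left one.

Put $\cV_s=\Phi(F_s\times H)$, and let $\Phi_s$ be the restriction of $\Phi$ to $s\times H$. By \eqref{arrows} and \eqref{nu}, the $\cV_s$ partition $\cV$, and $\Phi^{-1}(\cV_s)=F_s\times H$. We need three facts.

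(a) \emph{The set $O_s\times H$ deforms onto $s\times H$ inside the fibres of $\Phi$.} By \eqref{nu}, such a deformation is
\[
  R_u(x,g)=\big(u\cdot x,\ b_s(u\cdot x)^{-1}b_s(x)\,g\big),\qquad0\le u\le1 .
\]
Here $R_1$ is the identity and $R_0$ has values in $s\times H$.

(b) \emph{The map $\Phi_s$ is a submersion, and over $\cV_s$ it is an affine bundle.} The submersion $\Phi|_{O_s^\circ\times H}$ equals $\Phi_s\circ R_0$, and $R_0$ maps $O_s^\circ\times H$ onto $s\times H$. This gives the first assertion. Over $\cV_s$, the map $\Phi_s$ is the quotient of $(s\cap F_s)\times H$ by the translations $A_z$, which gives the second. In particular, an equivariant section of $\Phi_s$ over a closed invariant subset of $\cV_s$ extends to $\cV_s$.

(c) \emph{An equivariant section of $\Phi_s$ over a closed invariant subset $C$ of an invariant open set of $\cV$ extends to a neighbourhood of $C$.} Embed $s\times H$ equivariantly in a representation $W$, and then in $\cV\times W$ by taking $\Phi_s$ as first coordinate. Since $\Phi_s$ is a submersion, the image has an invariant tubular neighbourhood whose retraction preserves the first coordinate. Extend the $W$-component of the section by Tietze's theorem, average over $G$, and retract.

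The set $C_k=\cV_{s_k}\cup\dots\cup\cV_{s_m}$ is closed, because its complement is the image of the open set $(O_1\cup\dots\cup O_{k-1})^\circ\times H$ under a submersion. We construct an equivariant section of $\Phi$ near $C_k$ by descending induction, starting from $C_{m+1}=\emptyset$.

Suppose that $\varsigma$ is such a section on an invariant open set $\cU\supset C_{k+1}$, and let $s=s_k$. Choose an invariant continuous function $\psi:\cV\to[0,3]$, equal to $0$ on $C_{k+1}$ and to $3$ outside $\cU$. The open set $\cU'=\varsigma^{-1}(O_s\times H)$ contains $\cU\cap\cV_s$. On
\[
  P_1=\{\psi<1\}\cup\big(\cU'\cap\{\psi\le2\}\big)
\]
define a section $\varsigma_1$ as $\varsigma$ where $\psi\le1$, and as $R_{2-\psi}\circ\varsigma$ where $1\le\psi\le2$. On $\Sigma=\cU'\cap\{\psi=2\}$ it is a section of $\Phi_s$.

By (b), we can extend $\varsigma_1$ from $\cV_s\cap\{\psi=2\}$ to the closed set $C'=\cV_s\cap\{\psi\ge2\}$. This gives a section of $\Phi_s$ over $\Sigma\cup C'$, which is closed in the open set $\cU'\cup\{\psi>2\}$. By (c), it extends to a section $\varsigma_2$ on an invariant open set $\cU''\subset\cU'\cup\{\psi>2\}$ containing $\Sigma\cup C'$.

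Let $P_2=\cU''\cap\{\psi\ge2\}$. Both $P_1$ and $P_2$ meet $\{\psi=2\}$ exactly in $\Sigma$, where $\varsigma_1=\varsigma_2$. So the two sections glue to a continuous section on $P_1\cup P_2$, which is an open neighbourhood of $C_k$. For $k=1$ we get a section on all of $\cV$.
\end{proof}

\subsection{The tubular neighbourhood}
Choose a unitary representation $U=\CC\oplus U'$, with $G$ acting trivially on $\CC$, and an equivariant embedding $\iota:X\to U'$ (Remark \ref{embed}). Put
\[
  \cW=\cV\times U,\qquad E=\fh\oplus U .
\]
The map $(\nu,\iota)$ embeds $X$ in $\cW$. By Theorem \ref{homotopy}, it is an equivariant homotopy equivalence over $B$.

The manifold $\cV$ is part of the boundary of $\cD$. An invariant inward vector field, tangent to the fibres over $B$, gives an equivariant collar $\cV\times[0,1[\,\to\cD\setminus\cD_1$ over $B$. Its restriction to the open interval is an open embedding
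\[
  J_0:\cV\times\,]0,1[\ \longrightarrow\ B\times H\times\,]0,1[ .
\]
Identify $]0,1[$ with the real axis of $\CC$ and $H$ with $\fh$, and multiply $J_0$ by the identity of $i\RR\oplus U'$. We obtain an equivariant open embedding
\[
  J:\cW\longrightarrow B\times E
\]
over $B$. Thus \emph{$\cW$ is an open neighbourhood of a copy of $X$ in $B\times E$}. We write $[J]$ for the class of the extension by zero $C_0(\cW)\to C_0(B\times E)$.

Let $\epsilon_0$ and $\epsilon_1$ be the evaluations of $C_0(\cD)$ at $t=0$ and $t=1$. As in Section \ref{s4}, $[\epsilon_0]$ is invertible. Put
\[
  \delta=[\epsilon_0]^{-1}\otimes[\epsilon_1]\in KK^G(C_0(\cV),C_0(B\times\fh)).
\]

\begin{lemma}\label{collar}
The class $[J]$ is the exterior product of $\delta$ with $1_{C_0(U)}$.
\end{lemma}

\begin{proof}
Let $\omega\in KK^1(\CC,C_0(]0,1[))$ be the boundary class of the extension of $\CC$ given by $C_0([0,1[)$. It is invertible. Consider the extension
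\[
  0\to C_0(B\times H\times\,]0,1[)\to C_0(\cD)\to C_0(\cD_0)\oplus C_0(\cD_1)\to0,
\]
and let $(\partial_0,\partial_1)$ be its boundary class. Exactness gives $[\epsilon_0]\otimes\partial_0+[\epsilon_1]\otimes\partial_1=0$. Since $\cD|_{t>0}$ is a product, $\partial_1=-1\otimes\omega$. Hence $\partial_0$ is the exterior product of $\delta$ with $\omega$.

On the other hand, the collar defines a morphism of extensions which is the identity on $C_0(\cV)$. So $\partial_0=(1\otimes\omega)\otimes[J_0]$. Cancelling $\omega$, we find that $[J_0]$ is the exterior product of $\delta$ with $1_{C_0(]0,1[)}$, and the lemma follows.
\end{proof}

\subsection{The Thom element}

\begin{definition}
The \emph{Thom element} of $X$ is
\[
  \Th=\Th_{\phi_0}\otimes\beta_U\in KK^G(C^*(\TS),C_0(\cW)).
\]
\end{definition}

It is invertible by Proposition \ref{thom}. Concretely, over a point of $\cV_s$ lying above $z\in s$, the Hilbert space of $\Th_{\phi_0}$ is
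\[
  L^2\big((O_s^\circ\cap\pi_s^{-1}(z))\times A_z\big)\otimes\Lambda\fh ,
\]
and the operator is a Clifford multiplication. So the definition involves only the tangent spaces of the strata and the cones over their links.

\section{Index theorem}\label{s6}

\subsection{Equality of the two indices}

\begin{definition}
The \emph{topological index} of $X$ is
\[
  \ind_t^X=\Th\otimes[J]\otimes\beta_E^{-1}\in KK^G(C^*(\TS),C(B)).
\]
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a stratified $G$-space over $B$, of any depth, and let $\TS$ be defined by any admissible map.
\begin{enumerate}[\rm(i)]
\item The inclusion of $X$ in its open neighbourhood $\cW\subset B\times E$ is an equivariant homotopy equivalence over $B$.
\item The groupoid $\TS$ is equivariantly Morita equivalent to $\cW\rtimes(H\times U)$, and $\Th$ is a $KK^G$-equivalence from $C^*(\TS)$ to $C_0(\cW)$.
\item In $KK^G(C^*(\TS),C(B))$ we have
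\[
  \ind_a^X=\ind_t^X .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{homotopy}. Part (ii) follows from Propositions \ref{morita} and \ref{thom}, with $U$ acting on itself by translations.

For (iii), note that the cycle $\Th_\phi$ restricts at each value of $t$ to the cycle $\Th_{\phi_t}$. So the following diagram commutes in $KK^G$:
\[
\begin{CD}
  C^*(\TS) @<{e_0}<< C^*(\cG^t_X) @>{e_1}>> C^*(\smx\times_B\smx)\\
  @V{\Th_{\phi_0}}VV @V{\Th_\phi}VV @VV{\Th_{\phi_1}}V\\
  C_0(\cV) @<{\epsilon_0}<< C_0(\cD) @>{\epsilon_1}>> C_0(B\times H).
\end{CD}
\]

We compute the right vertical arrow. At $t=1$, the quotient map sends $(x,g)$ to $(\varpi(x),g')$, where $g'=a(x,1)g$. In the variables $(x,g')$, the module of $\Th_{\phi_1}$ is $L^2(\smx/B)\otimes C_0(H,\Lambda\fh)$. The algebra $C^*(\smx\times_B\smx)$ acts on the first factor by compact operators, and the operator of the cycle is multiplication by $\xi(a(x,1)^{-1}g')$. By \eqref{slow}, this differs from multiplication by $\xi(g')$ by an operator whose product with any element of the algebra is compact. Hence $\Th_{\phi_1}=\cM\otimes\beta_\fh$.

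The diagram now gives $\Th_{\phi_0}\otimes\delta=\ind_a^X\otimes\beta_\fh$. By Lemma \ref{collar} and the multiplicativity of Bott elements,
\[
  \Th\otimes[J]=\Th_{\phi_0}\otimes\delta\otimes\beta_U=\ind_a^X\otimes\beta_\fh\otimes\beta_U=\ind_a^X\otimes\beta_E .
\]
Multiplying by $\beta_E^{-1}$ ends the proof.
\end{proof}

\subsection{A cohomological formula}
Let $\gamma\in G$. Denote by $\ch_\gamma$ the equivariant Chern character at $\gamma$, which takes values in the compactly supported cohomology of the fixed set. Orient $E^\gamma$ so that $\int_{E^\gamma}\ch\beta_{E^\gamma}=1$. The fixed set $\cW^\gamma$ is open in $B^\gamma\times E^\gamma$, and is homotopy equivalent to $X^\gamma$.

\begin{corollary}
For $\alpha\in K_0^G(C^*(\TS))$ we have, in $H^*(B^\gamma;\CC)$,
\[
  \ch_\gamma\big(\ind_a^X\alpha\big)=\frac1{\det_\CC(1-\gamma\,|\,E/E^\gamma)}\int_{\cW^\gamma/B^\gamma}\ch_\gamma(\Th\alpha).
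\]
In particular, $\ind_a^X\alpha=\int_\cW\ch(\Th\alpha)$ when $G$ and $B$ are trivial.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $J_*(\Th\alpha)=\ind_a^X(\alpha)\cdot\beta_E$ in $K^0_G(B\times E)$. As in \cite{ASeg}, the restriction of $\beta_E$ to $E^\gamma$ is $\beta_{E^\gamma}\cdot\sum_i(-1)^i\Lambda^i(E/E^\gamma)$. The trace of $\gamma$ on the last factor is the non-zero determinant in the statement. Apply $\ch_\gamma$ and integrate along $E^\gamma$.
\end{proof}

\subsection{Meaning of the index map}
Let $B$ be a point. The functions $f\circ q$, for $f\in C(X)$, are central multipliers of $C^*(\TS)$. They define a homomorphism $\mu:C(X)\otimes C^*(\TS)\to C^*(\TS)$. Following \cite{DL1,DL2}, define the Dirac element $D_X=[\mu]\otimes\ind_a^X$ and the quantization map
\[
  \Delta_X:K_*^G(C^*(\TS))\to K_*^G(X),\qquad\Delta_X(\alpha)=\alpha\otimes_{C^*(\TS)}D_X .
\]
Since $\mu(1\otimes\cdot)$ is the identity, $\ind_a^X\alpha$ is the Fredholm index of the $K$-homology class $\Delta_X(\alpha)$.

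The manifold $\cW$ inherits from $E$ a $\mathrm{Spin}^c$ structure, with fundamental class $[\cW]=[J]\otimes\beta_E^{-1}$. We write $p$ also for the composite $\cW\to\cV\to X$.

\begin{corollary}\label{RR}
We have $\Delta_X(\alpha)=p_*(\Th\alpha\cap[\cW])$. In particular $\Delta_X$ is an isomorphism. If $f:X\to Y$ is any continuous equivariant map of stratified $G$-spaces, then
\[
  \Th_Y\circ\,\Delta_Y^{-1}\circ f_*\circ\Delta_X=\tilde f_!\circ\Th_X ,
\]
where $\tilde f_!$ is the Gysin map of the composite $\tilde f:\cW_X\overset p\to X\overset f\to Y\subset\cW_Y$.
\end{corollary}

\begin{proof}
Let $\varphi\in C(X)$. On the module defining $\Th$, the left action of $\varphi\circ q$ is the right action of $\varphi\circ p$. Hence $[\mu]\otimes\Th=(1_{C(X)}\otimes\Th)\otimes[\mu']$, where $\mu'(\varphi\otimes\psi)=(\varphi\circ p)\psi$ for $\psi\in C_0(\cW)$. Theorem \ref{main}(iii) then gives
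\[
  D_X=(1_{C(X)}\otimes\Th)\otimes[\mu']\otimes[\cW],
\]
which is the first formula.

Poincar\'e duality for $\mathrm{Spin}^c$ $G$-manifolds \cite{Ka,EM} says that the cap product with $[\cW]$ is an isomorphism from $K_G^*(\cW)$ onto the equivariant $K$-homology of $\cW$ with compact supports. It turns Gysin maps into push-forward maps. Since $\Th$ and $p_*$ are isomorphisms, so is $\Delta_X$. The last formula follows from $p_Y\circ\tilde f=q_Y\circ f\circ p_X$ and $q_Y\simeq\id$.
\end{proof}

For $f=\id$, the corollary shows that the Thom maps attached to two admissible maps, or to two systems of control data, correspond under the Gysin isomorphism between the two neighbourhoods.

\begin{remark}\label{compare}
Let $G$ be trivial and let $X$ be a pseudomanifold. By \cite[Theorem 4]{DL2}, the Dirac element of the tangent space constructed there identifies its $K$-theory with $K_*(X)$. Its analytical index becomes the canonical map $K_0(X)\to\ZZ$. Corollary \ref{RR} therefore identifies that $K$-theory group with ours, compatibly with the analytical indices. In the same way, a fully elliptic operator $P$ of \cite{DLR} has a class $[P]\in K_0(X)$, and its Fredholm index is
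\[
  \ind P=\int_\cW\ch\big(\Th\Delta_X^{-1}[P]\big).
\]
For these other models we obtain the index theorem through duality. The Morita equivalence and the explicit Thom cycle are asserted only for the groupoids of Section \ref{s3}.
\end{remark}

\end{document}
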